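\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of Simmons' conjecture\\ on the chromatic number of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cherkashin and Voronov proved Simmons' conjecture that every $3$-coloring of a two-dimensional sphere of radius greater than $1/2$ has two points of the same color at distance $1$. We give a short self-contained proof that covers all these radii. It uses only the winding number of a plane loop and the implicit function theorem.
\end{abstract}

\section{Introduction}

Let $S^2(r)\subset\R^3$ be the sphere of radius $r$ centered at the origin. A coloring is \emph{proper} if points at Euclidean distance $1$ get different colors; the color classes may be arbitrary sets. Let $\chi(S^2(r))$ be the least number of colors in a proper coloring.

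\begin{theorem}[Cherkashin and Voronov \cite{CV24}]
For every $r>1/2$ we have $\chi(S^2(r))\ge 4$.
\end{theorem}

Simmons \cite{Simmons} conjectured this in 1976. He proved it for $r\ge1/\sqrt3$ and showed that four colors suffice when $r$ is close to $1/2$. Lov\'asz \cite{Lovasz} proved the bound for a sequence of radii tending to $1/2$.

\paragraph{Previous proofs.}
We know of two proofs, both by Cherkashin and Voronov. Each shows that all color classes of a proper $3$-coloring would be dense. It then perturbs an odd cycle so that each of its vertices has a neighbor (a \emph{pin}) of one fixed color, which leaves only two colors for the cycle.

The original proof \cite{CV24} treats $r<1/\sqrt3$ and quotes Simmons for the other radii. To obtain density, it distinguishes whether some cap of a certain size contains all three colors. If so, a series of circle-intersection arguments spreads the three colors to a point, to a circle, and then to the whole sphere. If not, the Borsuk--Ulam theorem and a three-case analysis give a contradiction. The perturbation step evaluates a $3m\times3m$ determinant, where $m$ is the length of the cycle.

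The recent paper \cite{CV26} proves more generally that $\chi(S^{n-1}(r))\ge n+1$ for all $n\ge3$ and $r>1/2$. For $n=3$ it gives a second proof when $r<1/\sqrt2$, and quotes the earlier result for the other radii. Its perturbation step is much shorter. It derives density from Stiebitz's theorem on generalized Mycielski graphs. These graphs are placed on the sphere layer by layer, using a nonlinear recurrence for the latitudes and a shooting argument.

\paragraph{What is new.}
Our contribution is a simpler proof of the Theorem; we do not treat higher dimensions. We dispense with density, which is the longer half of both earlier proofs. Call a point \emph{full} if all three colors occur arbitrarily close to it. The proof consists of three observations.
\begin{enumerate}
\item Hopf's coincidence theorem, used in place of Borsuk--Ulam, gives two points \emph{at distance $1$} with the same colors nearby. Two such points are necessarily full.
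\item A single reflection passes fullness from one edge of a path to the next. So there is an odd cycle of full points.
\item The vertices of this cycle can serve as its own pins, so no information about the rest of the sphere is needed.
\end{enumerate}
We do not use Simmons' theorem, Stiebitz's theorem, the Borsuk--Ulam theorem, or any lemma of \cite{CV24,CV26}. The case of Hopf's theorem that we need is proved below in one paragraph.

\paragraph{Borrowed ideas.}
From \cite{CV24} we take the use of closures of the color classes and of distances to them, the forcing of a third color where two circles cross, and the pinned odd cycle. The word ``palette'' is from \cite{CV26}. So is the idea of placing the pins so that the linearized equations decouple \cite[Lemma~2.2]{CV26}; our Step~3 uses a particular placement of this kind. Hopf's covering theorem appears in \cite{CV26} as an interpretation of the lower bound, but is not used to prove it.

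\section{Preliminaries}

Fix $r>1/2$, and put $S=S^2(r)$ and $a=r^2-1/2$. Two points $x,y\in S$ are \emph{adjacent}, and $xy$ is an \emph{edge}, if $|x-y|=1$. Equivalently, $\ip xy=a$. Since $|a|<r^2$, adjacent points are linearly independent, and the neighbors of a point form a circle of positive radius.

Call a path $xyz$ (with edges $xy$ and $yz$) \emph{bent} if the vectors $x,y,z$ are linearly independent. Given an edge $xy$, the path $xyz$ is bent for all neighbors $z$ of $y$ except the two that lie in the plane spanned by $x$ and $y$.

\paragraph{A bent odd cycle.}
Choose an odd $m\ge3$ so large that $\rho=1/\bigl(2\cos\frac{\pi}{2m}\bigr)$ is less than $r$. Put $\varphi=\pi-\pi/m$ and consider the regular star polygon
\begin{equation}\label{eq:cycle}
p_j=\bigl(\rho\cos j\varphi,\ \rho\sin j\varphi,\ \sqrt{r^2-\rho^2}\,\bigr)\in S,\qquad j\in\Z/m\Z .
\end{equation}
It closes up because $m\varphi\in2\pi\Z$, and its sides have length $2\rho\sin(\varphi/2)=1$. Every path $p_{j-1}p_jp_{j+1}$ is bent, since it consists of three distinct points of a circle whose plane misses the origin.

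\begin{lemma}[a case of Hopf's theorem \cite{Hopf}]
For every continuous $f\colon S\to\R^2$ there is an edge $xy$ with $f(x)=f(y)$.
\end{lemma}

\begin{proof}
Suppose not, and fix an edge $xy$. For a unit vector $u$, let $R_{u,\theta}$ be the right-handed rotation about $u$ through the angle $\theta$. Then
\[
\gamma_u(\theta)=f(R_{u,\theta}\,x)-f(R_{u,\theta}\,y),\qquad \theta\in\R/2\pi\Z,
\]
is a loop in $\R^2\setminus\{0\}$. By continuity, its winding number about $0$ does not depend on $u$. Since $\gamma_{-u}(\theta)=\gamma_u(-\theta)$, this number is $0$. But for $u=(x+y)/|x+y|$ the half-turn $R_{u,\pi}$ swaps $x$ and $y$, so $\gamma_u(\theta+\pi)=-\gamma_u(\theta)$. The argument of $\gamma_u$ therefore changes by the same odd multiple of $\pi$ on $[0,\pi]$ and on $[\pi,2\pi]$. So the winding number is odd, a contradiction.
\end{proof}

\section{Proof of the Theorem}

Suppose that $S$ is properly colored with the colors $1,2,3$. All three are used, because of the odd cycle \eqref{eq:cycle}. Let $d_i(x)$ be the distance from $x$ to the set of points of color $i$. The \emph{palette}
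\[
P(x)=\{i: d_i(x)=0\}
\]
is the set of colors that occur arbitrarily close to $x$. It contains the color of $x$, and $x$ is \emph{full} if $P(x)=\{1,2,3\}$. Palettes obey the following rule.
\begin{equation}\tag{$*$}\label{rule}
\text{\emph{If $xyz$ is bent, $i\in P(x)$, $j\in P(z)$ and $i\ne j$, then $P(y)$ contains the third color.}}
\end{equation}
Indeed, take points $x'\to x$ of color $i$ and $z'\to z$ of color $j$. At $(x',y',z')=(x,y,z)$, the equations $\ip{x'}{y'}=a$, $|y'|^2=r^2$, $\ip{z'}{y'}=a$ hold, and their gradients in $y'$ are the independent vectors $x,2y,z$. By the implicit function theorem, $x'$ and $z'$ have a common neighbor $y'\to y$, and $y'$ must have the third color.

\paragraph{Step 1. Some edge has two full ends.}
Apply the Lemma to $f=(d_1-d_3,\,d_2-d_3)$. We get an edge $xy$ for which $d_i(x)-d_i(y)$ does not depend on $i$. Since $\min_i d_i=0$ at every point, this difference is $0$. Hence $P(x)=P(y)$.

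Say that $x$ has color $1$ and $y$ has color $2$, so the common palette contains $1$ and $2$. Suppose that it misses $3$. Take a bent path $xyz$ with $z$ so close to $x$ that $z$ does not have color $3$. Being adjacent to $y$, the point $z$ has color $1$. Now $2\in P(x)$ and $1\in P(z)$, so \eqref{rule} gives $3\in P(y)$, a contradiction.

\paragraph{Step 2. If $xyz$ is bent and $x,y$ are full, then $z$ is full.}
By \eqref{rule}, if one end of a bent path is full and the palette of the other end contains $j$, then the palette of the middle point contains both colors other than $j$. Since every edge extends to a bent path, it follows that
\begin{itemize}
\item[(a)] every neighbor $w$ of a full point has $|P(w)|\ge2$;
\item[(b)] if $yzw$ is bent, $y$ is full and $|P(w)|\ge2$, then $z$ is full.
\end{itemize}
So it suffices to find a bent path $yzw$ in which $w$ is adjacent to $x$ or to $y$.

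If $a=0$, take $w\in S$ orthogonal to $y$ and $z$. Otherwise let $w$ be the reflection of $y$ in the plane spanned by $x$ and $z$, so that $w$ is adjacent to $x$ and $z$. We have $w\ne y$ because $xyz$ is bent, and $w\ne-y$ because $\ip wx=\ip yx=a\ne0$. Thus $y$ and $w$ are linearly independent. Both are orthogonal to $z-x$, whereas $\ip z{z-x}=\frac12|z-x|^2\ne0$. Hence $yzw$ is bent.

\paragraph{Step 3. Some closed walk of odd length avoids color $1$.}
Rotate the cycle \eqref{eq:cycle} so that $p_0p_1$ is the edge found in Step~1. By Step~2 and induction, every $p_j$ is full. Consider the $3m$ equations
\begin{equation}\label{eq:system}
|y_j|^2=r^2,\qquad \ip{y_j}{q_{j+1}}=a,\qquad \ip{y_j}{y_{j+1}}=a\qquad(j\in\Z/m\Z)
\end{equation}
in the $m$ unknown vectors $y_j\in\R^3$, with parameters $q_j\in\R^3$. They hold when $y_j=q_j=p_j$ for all $j$. At this solution, a vector $(v_j)$ in the kernel of the Jacobian with respect to the unknowns satisfies
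\[
\ip{v_j}{p_j}=0,\qquad \ip{v_j}{p_{j+1}}=0,\qquad \ip{v_j}{p_{j+1}}+\ip{p_j}{v_{j+1}}=0\qquad(j\in\Z/m\Z).
\]
So each $v_j$ is orthogonal to the three independent vectors $p_{j-1},p_j,p_{j+1}$, and is therefore zero. The Jacobian is thus invertible. By the implicit function theorem, \eqref{eq:system} has a solution whenever each $q_j$ is close enough to $p_j$.

Since the $p_j$ are full, we can choose such points $q_j\in S$, all of color $1$. Then the $y_j$ form a closed walk of odd length $m$ in $S$, and each $y_j$ is adjacent to the point $q_{j+1}$ of color $1$. The colors along this walk must alternate between $2$ and $3$, which is impossible because $m$ is odd. \qed

\end{document}
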